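\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[theo]{Example}
\newtheorem{rmk}[theo]{Remark}
\newcommand{\V}{\mathbb V}
\newcommand{\Vloc}{\mathbb V^{\mathrm{loc}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathcal B}
\newcommand{\h}{\mathfrak h}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[W-algebras from divisors]{W-algebras from divisors on Calabi--Yau threefolds: a counterexample and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Butson defined vertex algebras $\V(Y,S)$ for toric divisors on Calabi--Yau threefolds, and stated that those attached to certain divisors $S_\mu$ are the affine W-algebras of type A. We show that this holds exactly for the principal and subregular nilpotents. In all other cases the lattice grading on $\V(Y,S_\mu)$ gives a nonzero proper ideal, whereas the W-algebra is simple. For every nilpotent we also prove a corrected statement, in the same free field algebra and compatible with parabolic induction.
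\end{abstract}

\maketitle

\section{Introduction}

Our aim is to determine when the vertex algebra of a toric divisor in $Y=\widetilde A_{m-1}\times\A^1$ is an affine W-algebra. The model is the theorem of Feigin and Frenkel \cite{FF}, which describes the principal W-algebra as a joint kernel of exponential screening operators. Butson \cite{Bu} extended this construction. To a toric divisor $S$ with a filtration on $\mathcal O_S$ he attaches a lattice vertex algebra $\Pi(Y,S)$ over $K=\C(\e_1,\e_2)$, and a joint kernel $\V(Y,S)\subset\Pi(Y,S)$.

A partition $\mu=(\mu_1\ge\dots\ge\mu_m\ge1)$ of $M$ determines a divisor $S_\mu$ and a nilpotent $f_\mu\in\gl_M$. Put
\[ t=-\e_2/\e_1,\qquad \kappa=t-M,\qquad W_\mu=W^\kappa_{f_\mu}(\gl_M). \]
The main theorem of \cite{Bu} (Theorems 1.4 and 5.9 there) states that $W_\mu\cong\V(Y,S_\mu)$ for every $\mu$. It also states that $\Pi(Y,S_\mu)$ becomes the generalized Wakimoto realization, and that cutting the filtration gives parabolic induction and inverse reduction maps.

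\emph{This theorem is false in general}, so it cannot be proved at full strength. It already fails for $\mu=(1,1,1)$, by the short computation in Example \ref{example}. We find its exact range of validity.

\begin{theo}\label{main}
Take any filtration allowed in \cite[\S3.3]{Bu}, or the column filtration used in the proof of \cite[Theorem 5.9]{Bu}. The following are equivalent:
\begin{enumerate}
\item[(a)] $\V(Y,S_\mu)\cong W_\mu$ as vertex algebras;
\item[(b)] $\V(Y,S_\mu)$ is simple;
\item[(c)] $\mu=(M)$ or $\mu=(M-1,1)$.
\end{enumerate}
In case (c), for the column filtration, the isomorphism is the bosonized Wakimoto realization. Cuts between columns give the parabolic induction maps, and for $\mu=(M-1,1)$ the last cut gives inverse reduction.
\end{theo}

The equivalence also holds, with an arbitrary filtration, if the screening operators are chosen separately in each toric chart, as the locality principle of \cite{Bu} suggests. For general $\mu$ the statement can be repaired as follows. The column filtration divides into $M$ blocks, one for each box of $\mu$.

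\begin{theo}[\ref{corrected}]\label{introcorrected}
Keep the screening operators of \cite{Bu} inside each block, and replace the others by the $M-1$ operators of Equation \eqref{newscreen}. For every $\mu$, the resulting joint kernel in $\Pi(Y,S_\mu)$ is isomorphic to $W_\mu$. This identifies $\Pi(Y,S_\mu)$ with the bosonized generalized Wakimoto realization, and cuts between columns with parabolic induction.
\end{theo}

We do not prove that this corrected presentation induces the inverse reduction maps beyond the subregular case. The paper is arranged as follows.
\begin{itemize}
\item Section \ref{prelim} fixes conventions and states the results we quote.
\item Section \ref{construction} writes out $\V(Y,S_\mu)$, proves a reflection lemma, and computes the lattice degrees that occur.
\item Section \ref{Wsec} gives the first counterexample and proves the two theorems.
\end{itemize}

\subsection{Background}
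The argument in \cite{Bu} starts from Genra's Wakimoto realization of $W_\mu$ \cite{G2}. It is explicitly conditional on coordinates in which the Wakimoto screening operators become the exponential ones defining $\V(Y,S_\mu)$. Theorem \ref{main} shows that this step cannot be carried out in general. Inverse reduction in type A has since been proved by Butson and Nair \cite{BN} by a geometric method, and our results do not conflict with theirs.

The two positive cases are essentially known. They are due to Feigin and Frenkel \cite{FF} for $\mu=(M)$, and to Feigin and Semikhatov \cite{FS} and Genra \cite{G1} for $\mu=(M-1,1)$. The inverse reduction in the latter case is due to Semikhatov \cite{Se} and Fehily \cite{Fe}. Theorem \ref{introcorrected} is a short deduction from Genra's theorem, using a decomposition into blocks that appears in \cite[Propositions 5.7 and 5.10]{Bu}. To our knowledge, the negative part of Theorem \ref{main} is new.

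Our main tool for changing the filtration is reflection in a fermionic screening operator. This idea occurs in \cite{FS,LS}, and as a cluster mutation in \cite{BBF}. We prove the form that we need.

\subsection{Overview of results}
Each exponential screening operator is homogeneous for the lattice, so $\V(Y,S_\mu)$ is a lattice-graded vertex algebra. Suppose some component of $S_\mu$ containing a compact curve occurs twice. Its two copies give lattice coordinates $l_a$ and $l_b$, and the screening operators force $l_a\le l_b$. The degrees with $l_a<l_b$ then span a nonzero proper ideal. Since $W_\mu$ is simple, the two algebras differ. Only the principal and subregular divisors have no such repeated component.

\section{Preliminaries}\label{prelim}

\subsection{Lattice vertex algebras and screening operators}
Let $\h$ be a finite-dimensional $K$-vector space with a nondegenerate symmetric form. Let $L\subset\h$ be a lattice on which the form vanishes. Write $\pi_\lambda$ for the Fock module with highest weight vector $e^\lambda$. Then $\Pi=\bigoplus_{l\in L}\pi_l$ is an $L$-graded vertex algebra, with
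\begin{equation}\label{vertexop}
Y(e^\lambda,z)=T_\lambda z^{\lambda_0}\exp\Big(\sum_{k>0}\frac{\lambda_{-k}}{k}z^k\Big)\exp\Big(-\sum_{k>0}\frac{\lambda_k}{k}z^{-k}\Big),
\end{equation}
where $T_\lambda$ is the shift operator.

If $(\eta,L)\subset\Z$, then $\Pi_\eta=\bigoplus_l\pi_{l+\eta}$ is a $\Pi$-module with translation operator $\partial$. A vector $v\in\Pi_\eta$ defines the screening operator
\begin{equation}\label{screen}
Q_v(u)=\Res_z\, e^{z\partial}\,Y(u,-z)v \qquad (u\in\Pi),
\end{equation}
whose kernel is a vertex subalgebra. We write $Q_\eta$ for $Q_{e^\eta}$. By skew-symmetry, $Q_\eta$ acts on $\pi_l$ as $\pm\Res_zY(e^\eta,z)$. It maps $\pi_l$ to $\pi_{l+\eta}$, so \emph{any joint kernel of operators $Q_\eta$ is an $L$-graded subalgebra}.

\begin{lemma}\label{basic}
If $(\eta,l)\ge0$, then $Q_\eta e^l=0$. If $(\eta,l)<0$ and $(\eta,\eta)\notin\C$, then $Q_\eta$ is injective on $\pi_l$.
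\end{lemma}

\begin{proof}
The first claim is immediate from \eqref{vertexop}. For the second, put $N=-(\eta,l)\ge1$ and $c=(\eta,\eta)$. The space $\pi_l$ is the tensor product of $K[\eta_{-1},\eta_{-2},\dots]$ and a Fock space for $\eta^\perp$. Up to sign and the shift, $Q_\eta$ acts only on the first factor, by
\[ \Res_z\ z^{-N}\exp\Big(\sum_{k>0}\frac{\eta_{-k}}{k}z^k\Big)\exp\Big(-c\sum_{k>0}z^{-k}\frac{\partial}{\partial\eta_{-k}}\Big). \]
Give $\eta_{-k}$ degree $k$. In each degree this operator is a finite matrix with entries in $\mathbb Q[c]$. At $c=0$ it is multiplication by the coefficient of $z^{N-1}$ in the first exponential. That coefficient is a nonzero polynomial, so the matrix is injective at $c=0$. Hence some maximal minor is a nonzero polynomial in $c$. It does not vanish at our $c$, which is transcendental.
\end{proof}

\subsection{Two free field realizations}
Let $\B$ be the $\beta\gamma$ system, with $\beta(z)\gamma(w)\sim(z-w)^{-1}$. Let $\Pi^0$ be the lattice algebra of the plane with basis $\alpha,\xi$ and lattice $\Z\xi$, where
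\[ (\alpha,\alpha)=(\alpha,\xi)=1,\qquad(\xi,\xi)=0. \]

\begin{theo}[\cite{FMS}; see also {\cite[\S2]{AW}}]\label{fms}
The formulas
\[ \iota_+:\ \beta\mapsto e^{\xi},\quad \gamma\mapsto-\alpha_{-1}e^{-\xi},\qquad\qquad
\iota_-:\ \beta\mapsto-\alpha_{-1}e^{\xi},\quad \gamma\mapsto e^{-\xi} \]
define isomorphisms $\iota_\pm:\B\to\ker Q_{\pm\alpha}\subset\Pi^0$.
\end{theo}

\begin{theo}[\cite{FF}; see also {\cite[\S15.4]{FB}}]\label{vir}
Suppose $(\eta,\eta)=2t$. On the Heisenberg algebra generated by $\eta$, the operators $Q_\eta$ and $Q_{-\eta/t}$ have the same kernel, a Virasoro subalgebra.
\end{theo}

If in addition $(\eta,L)=0$, this Heisenberg algebra is a tensor factor of $\Pi$. The two kernels then agree in $\Pi$ as well.

\subsection{W-algebras}\label{Wprelim}
The algebra $W_\mu$ is the tensor product of the W-algebra of $\mathfrak{sl}_M$ with a nondegenerate Heisenberg algebra of rank one.

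\begin{theo}[{\cite[\S3]{CL}}]\label{simple}
For every nilpotent $f$, the algebra $W^k(\mathfrak{sl}_M,f)$ is simple for generic $k$.
\end{theo}

Equivalently, the Gram determinants of the invariant form are nonzero rational functions of $k$. The radical of that form is the maximal proper ideal, so $W_\mu$ is simple over $K$.

Next we recall the Wakimoto realization. Draw $\mu$ as a right-justified pyramid with its longest row at the bottom. Number the boxes $1,\dots,M$ going up each column, taking the columns from left to right. Let $h_i$ be the number of boxes below box $i$. We take $f_\mu=\sum E_{ki}$, summed over the pairs in which box $k$ is immediately to the right of box $i$.

Let $\B_\mu$ be the tensor product of systems $(\beta_{ki},\gamma_{ki})$, one for each pair $k<i$ in the same column. Put $\gamma_{ii}=1$, and let $g$ be the block diagonal unitriangular matrix with entries $\gamma_{ki}$. For $1\le i<M$ define
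\begin{equation}\label{P}
P_i=\begin{cases}\sum_k\gamma_{ki}\beta_{k,i+1}&\text{if $i$ and $i+1$ lie in the same column,}\\[2pt]
(g^{-1}f_\mu\, g)_{i+1,i}&\text{otherwise,}\end{cases}
\end{equation}
where the sum is over the boxes $k\le i$ of that column. Let $\pi^b$ be the Heisenberg algebra on $b_1,\dots,b_M$, with $(b_i,b_k)=t\delta_{ik}$.

\begin{theo}[{\cite[Theorems B and C]{G2}}]\label{genra}
The algebra $W_\mu$ is the joint kernel in $\B_\mu\otimes\pi^b$ of the screening operators of the vectors
\[ v_i=P_i\otimes e^{-(b_i-b_{i+1})/t}\qquad(1\le i<M). \]
Cut the pyramid between two columns, into pyramids for $\mu'$ and $\mu''$, and omit the operator that crosses the cut. The remaining joint kernel is $W_{\mu'}\otimes W_{\mu''}$, and the inclusion of $W_\mu$ is the parabolic induction map.
\end{theo}

Equation \eqref{P} is Genra's formula in matrix coordinates. Indeed, write an upper unitriangular matrix as $ug$, where $u$ has identity diagonal blocks, and multiply on the right by $\exp(sE_{i,i+1})$. In the first case this moves $g$ along the vector field $\sum_k\gamma_{ki}\,\partial/\partial\gamma_{k,i+1}$. In the second it multiplies $u$ by $\exp(s\,gE_{i,i+1}g^{-1})$, and $P_i$ is the value of the character $\operatorname{tr}(f_\mu\,\cdot)$ on $gE_{i,i+1}g^{-1}$.

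\section{The screening operator construction for $S_\mu$}\label{construction}

\subsection{The algebras attached to $S_\mu$}
We write out the definitions of \cite[\S3]{Bu} in this case. The threefold $Y$ has fixed points $y_1,\dots,y_m$, and
\[ S_\mu=\sum_{j=0}^{m-1}M_jS_j,\qquad M_j=\mu_{j+1}+\dots+\mu_m . \]
Here $S_0\cong\A^2$ contains $y_1$. For $j\ge1$, the surface $S_j\cong\mathbb P^1\times\A^1$ contains $y_j$ and $y_{j+1}$. Condition (c) of Theorem \ref{main} says that $M_1\le1$, where $M_1=0$ if $m=1$.

We call the $M_j$ copies of $S_j$ the \emph{sheets of type $j$}. A filtration enters the construction only through a total order on the sheets. Three kinds of order will occur.
\begin{itemize}
\item An order is \emph{connected} if consecutive types differ by at most $1$. In \cite[\S3.3]{Bu} consecutive subquotients must form a nonsplit extension, so their supports meet. Every filtration allowed there is therefore connected.
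\item The \emph{sorted order} lists the sheets by increasing type.
\item The \emph{column order} lists blocks $1,\dots,M$ in turn, where block $i$ consists of sheets of types $0,1,\dots,h_i$ in that order. This is the column filtration.
\end{itemize}

The tangent weights of $S_j$ are $\e_1$ and $w_j=\e_2+j\e_1$ at $y_{j+1}$, and $\e_1$ and $-w_j$ at $y_j$. A sheet $a$ has a Heisenberg current $J_a^y$ at each of its fixed points. The level is $-1$ divided by the product of the tangent weights, and distinct currents are orthogonal. For $a$ of type $j$, rescale them to
\[ p_a=w_jJ_a^{y_{j+1}},\qquad q_a=-w_jJ_a^{y_j}\quad(j\ge1),\qquad\text{so that}\qquad (p_a,p_a)=t-j,\quad (q_a,q_a)=j-t. \]
These vectors form an orthogonal basis of $\h$. The lattice $L$ has one generator for each sheet of positive type $j$, namely
\[ \xi_a=\e_1(J_a^{y_j}+J_a^{y_{j+1}})=\frac{q_a-p_a}{t-j},\qquad (\xi_a,\xi_a)=0,\qquad(\xi_a,p_a)=(\xi_a,q_a)=-1 . \]
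The algebra $\Pi(Y,S_\mu)$ is the lattice algebra $\Pi$ of $(\h,L)$.

When a fixed point $y$ of $a$ is understood, let $x_a\in\{p_a,q_a\}$ be the current of $a$ at $y$. Write $l\in L$ as $\sum l_a\xi_a$, with $l_a=0$ for sheets of type $0$. For two sheets through $y$ we then have
\begin{equation}\label{pairing}
(x_a-x_b,\,l)=l_b-l_a .
\end{equation}
The vector $x_a-x_b$ has norm $1$ if the types differ, and norm $\pm2(t-j)$ if both types equal $j$.

For consecutive sheets $a<b$, the definition in \cite{Bu} imposes one screening operator for each noncompact toric curve in their intersection. The curve $\{y\}\times\A^1$ gives $Q_{x_a-x_b}$. If both sheets have type $0$ there is one more curve, which gives $Q_{-(p_a-p_b)/t}$. By Theorem \ref{vir} this last operator adds no condition. Thus
\[ \V:=\V(Y,S_\mu)=\bigcap_y\ \bigcap_{a<b}\ker Q_{x_a-x_b}, \]
where $a<b$ runs over consecutive sheets that both contain $y$.

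We define $\Vloc$ by the same formula, but with $a<b$ consecutive \emph{among the sheets containing $y$}. This is the chartwise variant mentioned in the introduction. Both algebras are $L$-graded, and $\Vloc\subset\V$. They coincide for the sorted order, and for every order when $M_1\le1$.

\subsection{Reflection in a fermionic screening operator}

\begin{lemma}\label{reflection}
Let $\alpha\in\h$ satisfy $(\alpha,\alpha)=1$ and $(\alpha,L)=\Z$. There is an isomorphism of $L$-graded vertex algebras $R:\ker Q_\alpha\to\ker Q_{-\alpha}$ with the following property. Suppose $(\eta,L)\subset\Z$, and that $s=(\eta,\alpha)$ is either zero or not an integer. Put $\eta'=\eta$ in the first case and $\eta'=\eta+\alpha$ in the second. Then for $u\in\ker Q_\alpha$,
\[ Q_\eta u=0\iff Q_{\eta'}Ru=0 . \]
\end{lemma}

\begin{proof}
Choose $\xi\in L$ with $(\alpha,\xi)=1$. The plane spanned by $\alpha$ and $\xi$ is nondegenerate. We have $L=\Z\xi\oplus(L\cap\alpha^\perp)$, and the second summand is orthogonal to this plane. Hence $\Pi=\Pi^0\otimes\Pi'$, and $\ker Q_{\pm\alpha}=\iota_\pm(\B)\otimes\Pi'$ by Theorem \ref{fms}. Set $R=\iota_-\iota_+^{-1}\otimes1$. It preserves degrees, because both embeddings put $\beta$ in degree $\xi$ and $\gamma$ in degree $-\xi$.

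The vectors $\eta$ and $\eta'$ have the same component orthogonal to the plane. Let $\theta$ and $\theta'$ be their components in the plane, and put $n=(\eta,\xi)\in\Z$. Let $\B$ act on $e^\theta$ through $\iota_+$, and on $e^{\theta'}$ through $\iota_-$. We compare the two modules that these vectors generate.

For any $\lambda$ in the plane with $(\lambda,\xi)\in\Z$, Equation \eqref{vertexop} gives
\begin{align*}
Y(e^{\pm\xi},z)e^\lambda&=z^{\pm(\lambda,\xi)}\big(e^{\lambda\pm\xi}+O(z)\big),\\
Y(\alpha_{-1}e^{\pm\xi},z)e^\lambda&=z^{\pm(\lambda,\xi)-1}\big((\lambda,\alpha)\,e^{\lambda\pm\xi}+O(z)\big).
\end{align*}
It follows that both $v=e^\theta$ and $v=e^{\theta'}$ satisfy
\begin{equation}\label{relations}
\beta_{(k)}v=0\ \ (k\ge-n),\qquad \gamma_{(k)}v=0\ \ (k>n),\qquad
\begin{cases}\gamma_{(n)}v=0&\text{if }s=0,\\ \beta_{(-n-1)}\gamma_{(n)}v=-sv&\text{if }s\notin\Z.\end{cases}
\end{equation}
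For the last relation, note that $\gamma_{(n)}e^\theta=-se^{\theta-\xi}$. Also $\gamma_{(n)}e^{\theta'}=e^{\theta'-\xi}$, where $(\theta'-\xi,\alpha)=s$ and $(\theta'-\xi,\xi)=n+1$.

The modes of $\B$ form commuting Weyl algebras $\langle\beta_{(-k-1)},\gamma_{(k)}\rangle$, $k\in\Z$. For each of them, the relations \eqref{relations} define an absolutely simple module. It is a Fock module, except when $k=n$ and $s\notin\Z$, where it is a simple weight module. So the universal module with relations \eqref{relations} is simple. We obtain an isomorphism of $\B$-modules $\phi:\B e^\theta\to\B e^{\theta'}$ with $\phi(e^\theta)=e^{\theta'}$.

Let $\omega=\alpha_{-1}\xi_{-1}-\frac12\xi_{-1}^2$ be the standard conformal vector of the plane. A direct expansion of \eqref{vertexop} gives
\[ \iota_+(\beta_{(-1)}\partial\gamma)=\omega+\partial(\tfrac12\xi-\alpha),\qquad \iota_-(\beta_{(-1)}\partial\gamma)=\omega+\tfrac12\partial\xi . \]
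Thus on both modules $\partial$ is the zero mode of the same element of $\B$, and $\phi$ commutes with $\partial$. Equation \eqref{screen} now gives $(\phi\otimes1)Q_\eta u=Q_{\eta'}Ru$. Since $\phi$ is injective, the lemma follows.
\end{proof}

\begin{prop}\label{order}
As an $L$-graded vertex algebra, $\Vloc$ is the same up to isomorphism for any two orders that agree on the sheets of each type.
\end{prop}

\begin{proof}
It suffices to exchange consecutive sheets $a<b$ of different types. If they share no fixed point, no screening operator changes. Otherwise they share exactly one fixed point $y$, and $\alpha=x_a-x_b$ satisfies the hypotheses of Lemma \ref{reflection}.

The exchange replaces $\alpha$ by $-\alpha$. If $c$ precedes $a$ and $d$ follows $b$ among the sheets through $y$, it also makes the replacements
\begin{equation}\label{exchange}
x_c-x_a\ \mapsto\ x_c-x_b,\qquad x_b-x_d\ \mapsto\ x_a-x_d .
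\end{equation}
Each of these adds $\alpha$. The old vectors pair with $\alpha$ to give $-(x_a,x_a)$ and $-(x_b,x_b)$, which are not integers. All other screening vectors are unchanged and orthogonal to $\alpha$. So $R$ identifies the two joint kernels.
\end{proof}

\subsection{The support of the lattice grading}
Call $l\in L$ \emph{dominant} if $l_a\le l_b$ whenever $a<b$ have the same type. Call $a<b$ a \emph{linked pair} if they have the same type $j\ge1$, and the sheets between them, if any, all have type $j-1$ or all have type $j+1$.

\begin{prop}\label{support}
For any order on the sheets:
\begin{enumerate}
\item $\Vloc_l\ne0$ if and only if $l$ is dominant;
\item if $a<b$ is a linked pair, then $\V_l=0$ whenever $l_b<l_a$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $l$ be dominant. Reorder the sheets so that $l_a$ is weakly increasing, keeping the order within each type. For the new order, $e^l\in\Vloc$ by \eqref{pairing} and Lemma \ref{basic}. By Proposition \ref{order}, $\Vloc_l\neq0$ for the original order too.

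Now consider a sequence $a,c_1,\dots,c_k,b$ of sheets through one fixed point. Assume that $a$ and $b$ have the same positive type, and the $c_i$ have the other type present at that point. We claim that the screening operators of consecutive terms have no common kernel on $\pi_l$ when $l_b<l_a$.

For $k=0$ this is Lemma \ref{basic}. For $k>0$, apply Lemma \ref{reflection} with $\alpha=x_a-x_{c_1}$. As in \eqref{exchange}, it identifies the joint kernel with that of the sequence $c_1,a,c_2,\dots,c_k,b$, preserving degrees. Dropping $c_1$ can only enlarge the kernel, so the claim follows by induction.

A linked pair gives such a sequence among the screening operators of $\V$, which proves (2). Two successive sheets of type $j\geq1$ give such a sequence at $y_{j+1}$ among those of $\Vloc$, which completes (1).
\end{proof}

\section{W-algebras from the divisors $S_\mu$}\label{Wsec}

\subsection{The first counterexample}
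We begin with a case that needs only Lemma \ref{basic}.

\begin{eg}\label{example}
Take $\mu=(1,1,1)$ and the sorted order, with types $0,0,0,1,1,2$. Let $a<b<c$ be the last three sheets. By \eqref{pairing}, each screening vector pairs with $l\in L$ to give one of
\[ 0,\qquad l_a,\qquad l_b-l_a,\qquad l_c-l_b . \]
Hence $e^{\xi_b+\xi_c}\in\V$. On the other hand, $Q_{p_a-p_b}$ is injective on $\pi_l$ when $l_b<l_a$, so $\V$ lives in degrees $l_a\le l_b$. Therefore $\bigoplus_{l_a<l_b}\V_l$ is a nonzero proper ideal.

But $W_\mu=V^\kappa(\gl_3)$ is simple. Indeed, by the Sugawara formula, a singular vector in $V^\kappa(\mathfrak{sl}_3)$ has conformal weight $r/t$ for some $r\in\mathbb Q$. This is never a positive integer.
\end{eg}

\subsection{The corrected screening operators}
Let $\mu$ be arbitrary and use the column order. Write $(i,j)$ for the sheet of type $j$ in block $i$. For $1\le j\le h_i$ put
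\[ \alpha_{ij}=p_{(i,j-1)}-q_{(i,j)},\qquad \zeta_{ij}=\xi_{(i,j)}+\dots+\xi_{(i,h_i)},\qquad\text{and set}\qquad b_i=p_{(i,0)}-t\zeta_{i1}, \]
where $\zeta_{i1}=0$ if $h_i=0$. The $Q_{\alpha_{ij}}$ are exactly the screening operators of \cite{Bu} inside the blocks.

Within block $i$ we have
\[ (\alpha_{ij},\alpha_{ik})=(\alpha_{ij},\zeta_{ik})=\delta_{jk},\qquad (\zeta_{ij},\zeta_{ik})=(b_i,\alpha_{ij})=(b_i,\zeta_{ij})=0,\qquad (b_i,b_i)=t . \]
Distinct blocks are orthogonal. These vectors form a basis of $\h$, and the $\zeta_{ij}$ form a basis of $L$. Hence
\begin{equation}\label{blocks}
\Pi(Y,S_\mu)=\Big(\bigotimes_{i,j}\Pi^0\Big)\otimes\pi^b,\qquad\text{and}\qquad \bigcap_{i,j}\ker Q_{\alpha_{ij}}=\B_\mu\otimes\pi^b
\end{equation}
by Theorem \ref{fms}. Here $\iota_+$ embeds $(\beta_{ki},\gamma_{ki})$ in the factor $(i,j)$, where $k$ is the $j$th box from the bottom in the column of $i$. Using this embedding, we define on $\Pi(Y,S_\mu)$
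\begin{equation}\label{newscreen}
\widetilde Q_i=Q_{v_i},\qquad v_i=P_i\otimes e^{-(b_i-b_{i+1})/t}\qquad(1\le i<M),
\end{equation}
and we put
\[ \widetilde\V_\mu=\bigcap_{i,j}\ker Q_{\alpha_{ij}}\ \cap\ \bigcap_i\ker\widetilde Q_i . \]

\begin{theo}\label{corrected}
For every $\mu$ we have $W_\mu\cong\widetilde\V_\mu$, and the embedding in $\Pi(Y,S_\mu)$ is the bosonized Wakimoto realization. A cut between columns gives an embedding $\widetilde\V_\mu\to\widetilde\V_{\mu'}\otimes\widetilde\V_{\mu''}$, which is parabolic induction.
\end{theo}

\begin{proof}
By \eqref{blocks}, the first intersection in the definition of $\widetilde\V_\mu$ is $\B_\mu\otimes\pi^b$. On it, the $\widetilde Q_i$ restrict to the operators of Theorem \ref{genra}. The decomposition \eqref{blocks} is made block by block, so it respects a cut between columns. Both assertions now follow from Theorem \ref{genra}.
\end{proof}

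The new operators need not be homogeneous for $L$. For $\mu=(1,1,1)$ we have $P_2=\beta_{23}+\gamma_{12}\beta_{13}$, and for $\mu=(2,2)$ we have $P_2=\gamma_{12}-\gamma_{34}$. In each case the two terms lie in different degrees. This is how $\widetilde\V_\mu$ avoids the obstruction of Example \ref{example}.

\subsection{Proof of Theorem \ref{main}}
We treat $\V$, for a connected or column order, together with $\Vloc$, for any order.

\smallskip
\emph{(a) implies (b).} This follows from Theorem \ref{simple}.

\smallskip
\emph{(b) implies (c).} Suppose $M_1\ge2$. We first show that a connected or column order has a linked pair.

In a connected order, choose $a<b$ of the same type $j\ge1$ with as few sheets between them as possible. If there are none, the pair is linked. Otherwise the intermediate types all lie on one side of $j$. So the first and last intermediate sheets have the same type $j'=j\pm1$. If $j'\ge1$, minimality forces them to be the same sheet. If $j'=0$, all intermediate types are $0$. In either case the pair is linked.

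The column order is connected when $m=2$. When $m\ge3$, the tallest column contains consecutive sheets of types $1,0,1$, which give a linked pair.

For $\V$, let $a<b$ be a linked pair. For $\Vloc$, let $a<b$ be any two sheets of type $1$. By Proposition \ref{support}, the algebra lives in degrees $l_a\le l_b$. Its components with $l_a<l_b$ therefore span an ideal, and this ideal does not contain the vacuum.

To see that it is nonzero, let $l=\sum\xi_c$, summed over the sheets $c\ge b$ of the same type as $b$. Then $l$ is dominant and $l_a<l_b$. So $0\ne\Vloc_l\subset\V_l$ by Proposition \ref{support}. Hence the algebra is not simple.

\smallskip
\emph{(c) implies (a).} Suppose $M_1\le1$, so that $\V=\Vloc$. By Proposition \ref{order} we may use the column order, which is now the sorted order. Write $p_i=p_{(i,0)}$.

If $\mu=(M)$, then $P_i=1$ and $b_i=p_i$ for all $i$. If $\mu=(M-1,1)$, write $\xi=\xi_{(M,1)}$. Then
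\[ P_i=1\ \ (i\le M-2),\qquad P_{M-1}=e^\xi,\qquad b_i=p_i\ \ (i<M),\qquad b_M=p_M-t\xi . \]
In both cases
\[ v_i=e^{-(p_i-p_{i+1})/t}\qquad\text{for all } 1\le i<M . \]
By Theorem \ref{vir}, $\ker\widetilde Q_i=\ker Q_{p_i-p_{i+1}}$. The only other screening operator of either $\V$ or $\widetilde\V_\mu$ is $Q_{\alpha_{M,1}}$, in the subregular case. Thus $\V=\widetilde\V_\mu$ as subalgebras of $\Pi(Y,S_\mu)$.

Theorem \ref{corrected} now gives (a), together with the assertions about the Wakimoto realization and parabolic induction. Finally, for $\mu=(M-1,1)$, the cut before the last sheet omits $Q_{\alpha_{M,1}}$. It leaves the embedding
\[ W_{(M-1,1)}\longrightarrow W_{(M)}\otimes\Pi(Y,S_1),\qquad \Pi(Y,S_1)\cong\Pi^0 . \]
This is obtained by bosonizing the Wakimoto realization and forgetting the fermionic screening operator. It is therefore the inverse reduction map of \cite{Se,Fe}. \qed

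\begin{rmk}
The dominant weights in Proposition \ref{support} agree with the decomposition of $W_\mu$ over corner vertex algebras proposed in \cite{PR}; see also \cite{CFLN}. We therefore expect $\Vloc$ to be the associated graded of $W_\mu$ for a filtration by dominant weights. We have not proved this, and nothing above depends on it.
\end{rmk}

\begin{thebibliography}{CFLN}

\bibitem[AW]{AW} R. Allen and S. Wood, \emph{Bosonic ghostbusting: the bosonic ghost vertex algebra admits a logarithmic module category with rigid fusion}, Comm. Math. Phys. 390 (2022), 959--1015.

\bibitem[BBF]{BBF} M. Bershtein, J.-E. Bourgine and E. Fursman, \emph{Deformed W-algebras and chiralized cluster seeds: subregular W-algebras and inverse quantum Hamiltonian reduction}, arXiv:2606.30032.

\bibitem[Bu]{Bu} D. Butson, \emph{Vertex algebras from divisors on Calabi--Yau threefolds}, arXiv:2312.03648.

\bibitem[BN]{BN} D. Butson and S. Nair, \emph{Inverse Hamiltonian reduction for affine W-algebras in type A}, arXiv:2508.18248.

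\bibitem[CFLN]{CFLN} T. Creutzig, J. Fasquel, A. Linshaw and S. Nakatsuka, \emph{On the structure of W-algebras in type A}, arXiv:2403.08212.

\bibitem[CL]{CL} T. Creutzig and A. Linshaw, \emph{Trialities of W-algebras}, Camb. J. Math. 10 (2022); arXiv:2005.10234.

\bibitem[Fe]{Fe} Z. Fehily, \emph{Subregular W-algebras of type A}, Commun. Contemp. Math. 25 (2023), 2250049.

\bibitem[FF]{FF} B. Feigin and E. Frenkel, \emph{Integrals of motion and quantum groups}, Lecture Notes in Math. 1620 (1996), 349--418.

\bibitem[FS]{FS} B. Feigin and A. Semikhatov, \emph{$W_n^{(2)}$ algebras}, Nuclear Phys. B 698 (2004); arXiv:math/0401164.

\bibitem[FB]{FB} E. Frenkel and D. Ben-Zvi, \emph{Vertex algebras and algebraic curves}, 2nd ed., Amer. Math. Soc., 2004.

\bibitem[FMS]{FMS} D. Friedan, E. Martinec and S. Shenker, \emph{Conformal invariance, supersymmetry and string theory}, Nuclear Phys. B 271 (1986), 93--165.

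\bibitem[G1]{G1} N. Genra, \emph{Screening operators for W-algebras}, Selecta Math. 23 (2017), 2157--2202.

\bibitem[G2]{G2} N. Genra, \emph{Screening operators and parabolic inductions for affine W-algebras}, with an appendix by S. Nakatsuka, Adv. Math. 369 (2020), 107179.

\bibitem[LS]{LS} A. Litvinov and L. Spodyneiko, \emph{On W algebras commuting with a set of screenings}, arXiv:1609.06271.

\bibitem[PR]{PR} T. Proch\'azka and M. Rap\v{c}\'ak, \emph{Webs of W-algebras}, J. High Energy Phys. 2018, no. 11.

\bibitem[Se]{Se} A. Semikhatov, \emph{Inverting the Hamiltonian reduction in string theory}, 28th International Symposium on Particle Theory, 1994.

\end{thebibliography}

\end{document}
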